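# Hermite–Padé approximations with Pfaffian structures beyond positivity: convergence, determinacy and Novikov peakons of arbitrary signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang used Pfaffians to solve a mixed type Hermite–Padé problem for a positive measure, and thereby reconstructed finitely many Novikov peakons of one sign. We remove the positivity assumption on the measure. For signed measures, and for more general data, we find all solutions at every index. Two consecutive Pfaffian polynomials combine into an approximant with no poles in the left half-plane, and these approximants always converge there. The underlying moment problem is determinate exactly when a series of fourth powers of Pfaffians diverges. This gives theorems of Stieltjes and Markov type for signed measures, with optimal Carleman exponent, rate and domain. We also solve the inverse spectral problem for peakons of arbitrary signs, and construct global weak solutions of the Novikov equation with infinitely many peakons and antipeakons.

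**Keywords:** Hermite–Padé approximation; Pfaffians; moment problem; Novikov equation.

## 1. Introduction

### 1.1. On Novikov peakons

The Novikov equation has the weak form
$$(1-\partial_x^2)u_t+(4-\partial_x^2)\partial_x\big(\tfrac13u^3\big)+\partial_x\big(\tfrac32uu_x^2\big)+\tfrac12u_x^3=0,\qquad u(\cdot,t)\in W^{1,3}_{\rm loc}.\tag{1.1}$$
It is solved by $u=\sum_{k=1}^Nm_ke^{-|x-x_k|}$ when
$$\dot x_k=u(x_k)^2,\qquad \dot m_k=-\tfrac12m_ku(x_k)\big(u_x(x_k+)+u_x(x_k-)\big),\tag{1.2}$$
see [13, Section 3]. For $m_k>0$, Hone, Lundmark and Szmigielski [13] integrated (1.2) by the inverse spectral method. Pfaffians entered in [9], and Chang [6] derived the Pfaffian formulae from a single approximation problem. A two-component system was later treated in [10]; see [17] for a survey.

For finite $N$, Kardell and Lundmark [14] continued the formulae to mixed signs, to complex and multiple eigenvalues, and through collisions (see also [16, Example 6.5]). For the Camassa–Holm equation, the classical moment problem governs finite configurations [4], indefinite strings [11] and infinite-peakon solutions [7]. This suggests a first question: **which moment problem governs Novikov peakons when neither their signs nor their number is restricted?**

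### 1.2. On Hermite–Padé approximations

The problem of [6] concerns the Nikishin pair
$$W(z)=\int\frac{d\mu(x)}{z-x},\qquad Z(z)=\iint\frac{d\mu(x)\,d\mu(y)}{(z-x)(x+y)},\tag{1.3}$$
where $\mu$ is a positive measure on $(0,\infty)$. Its solutions are partial-skew-orthogonal polynomials [8], which are related to Cauchy biorthogonal polynomials [5]. Convergence is not studied in [6]. The closest convergence theorem is due to López Lagomasino, Medina Peralta and Szmigielski [15], with extensions in [12]. It gives convergence off the supporting interval under Carleman's condition, for measures of constant sign.

For ordinary Padé approximants, constant sign is essential: two sign changes of a weight can make the poles dense in the plane [21]. Hence a second question: **does the Pfaffian scheme converge for every signed measure on a compact interval of $(0,\infty)$?**

It does, because the Cauchy bimoments of a signed measure still form a Gram matrix. This positivity is familiar in systems theory, where it yields stable rational models matching finitely many Markov and covariance parameters [2, 18]. Lemma 4.2 below is a statement of that kind. To pass to infinite order, we adapt the classical method of Weyl circles and Nevanlinna matrices [1, 3] to a form of signature $(2,1)$.

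### 1.3. Contributions and outline

Our results are as follows.

1. Theorem 3.2 extends the existence and uniqueness theorem of [6] to all moment systems (Definition 2.1), and describes every degenerate index.
2. Theorem 4.5, the main result, proves convergence for every moment system of infinite rank. It also gives a necessary and sufficient Pfaffian criterion for determinacy.
3. Corollary 4.6 and Theorem 4.7 are sharp Stieltjes and Markov theorems for signed measures. The domain of convergence is smaller than that obtained in [15] for positive measures, and we show that it cannot be enlarged.
4. Theorem 5.2 extends the inverse theorem of [6] to a bijection for arbitrary signs and $N\le\infty$. Theorem 5.4 gives global solutions with infinitely many peaks.

Section 2 contains the algebraic preliminaries. Section 3 solves the approximation problems, Section 4 treats convergence, and Section 5 treats peakons.

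## 2. On bimoments and Pfaffians without a positive measure

We write $\mathbb L=\{\operatorname{Re}z<0\}$ and $\mathbb H=\{\operatorname{Re}z>0\}$.

**Definition 2.1.** A *moment system* consists of real numbers $\beta_j$ and a real symmetric positive semidefinite matrix $(I_{i,j})$, $i,j\ge0$, with $I_{0,0}>0$ and
$$I_{i+1,j}+I_{i,j+1}=\beta_i\beta_j.\tag{2.1}$$
Its formal series are $W=\sum_j\beta_jz^{-j-1}$ and $Z=\sum_jI_{j,0}z^{-j-1}$.

On $\mathbb C[x]$, define a linear functional by $\beta(x^j)=\beta_j$ and a Hermitian form by $\langle x^i,x^j\rangle=I_{i,j}$. Then (2.1) reads
$$\langle xp,q\rangle+\langle p,xq\rangle=\beta(p)\overline{\beta(q)}.$$
Consequently the polynomials of norm zero form an ideal on which $\beta$ vanishes. Its codimension $N\le\infty$ is the *rank*.

Put $F_0=1$ and $F_k=\det(I_{i,j})_{i,j=0}^{k-1}$, so that $F_k>0$ exactly for $k\le N$. Let $\pi_k$, $k\le N$, be the monic orthogonal polynomials. For $k<N$ put
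$$p_k=\sqrt{F_k/F_{k+1}}\,\pi_k,\qquad K_k(z,w)=\sum_{j\le k}p_j(z)\overline{p_j(w)}.$$

**Definition 2.2.** Let $f$ be a real function which, with all its derivatives, lies in $L^2(0,\infty)$. Let $\nu\ge0$ be a conjugation invariant measure on $i\mathbb R$ with finite moments. On $L^2(0,\infty)\oplus L^2(\nu)$ put $D=(-d/ds)\oplus x$ and $\phi=(f,1)$. The pair $(f,\nu)$ is a *representation* of a moment system if
$$\beta_j=(-1)^jf^{(j)}(0),\qquad I_{i,j}=(D^i\phi,D^j\phi).$$
Its *Weyl pair* is defined for $z\in\mathbb L$ by
$$W(z)=-\int_0^\infty e^{zs}f(s)\,ds,\qquad Z(z)=\big((z-D)^{-1}\phi,\phi\big).$$
A system with exactly one representation is *determinate*.

Integration by parts shows that every nonzero pair $(f,\nu)$ represents a moment system. On the first summand,
$$(z-D)^{-1}g=-\int_0^\infty e^{zs}g(\cdot+s)\,ds.$$
The Weyl pair determines $f$ and then $\nu$. Its asymptotic expansions at $-\infty$ are the formal series of the system.

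**Example 2.3.** Call a complex measure $\mu$ on $\mathbb H$ *real* if $\mu(\bar B)=\overline{\mu(B)}$ for all Borel sets $B$. Signed measures on $(0,\infty)$ are of this kind. Suppose that $\int|x|^j(\operatorname{Re}x)^{-1/2}d|\mu|<\infty$ for all $j\ge0$. Taking $f(s)=\int e^{-sx}d\mu(x)$ and $\nu=0$ gives the Weyl pair (1.3), together with
$$\beta_j=\int x^jd\mu,\qquad I_{i,j}=\iint\frac{x^iy^j}{x+y}\,d\mu(x)d\mu(y),\qquad \|p\|\le\int\frac{|p|\,d|\mu|}{\sqrt{2\operatorname{Re}x}}.\tag{2.2}$$
The rank is infinite exactly when $W$ is not rational. By Tonelli's theorem, the same construction covers all the positive measures of [6].

We use Hirota's notation for Pfaffians, with entries
$$\operatorname{Pf}(i,j)=I_{i,j+1}-I_{i+1,j},\quad \operatorname{Pf}(d,j)=\beta_j,\quad \operatorname{Pf}(j,z)=z^j,\quad \operatorname{Pf}(d,z)=0.$$

**Definition 2.4.** Put $\tau_0=1$, $R_{-1}=0$, and
$$\begin{array}{lll}
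\tau_k=\operatorname{Pf}(0,\dots,k-1),&R_k(z)=\operatorname{Pf}(0,\dots,k,z)&(k\text{ even}),\\
\tau_k=\operatorname{Pf}(d,0,\dots,k-1),&R_k(z)=\operatorname{Pf}(d,0,\dots,k,z)&(k\text{ odd}).
\end{array}$$
Finally, put $\sigma_k=2(-1)^{k-1}\langle R_{k-1},1\rangle$.

Thus $\sigma_k$ is, up to its prefactor, the Pfaffian $R_{k-1}$ with $z^j$ replaced by $I_{j,0}$. The coefficient of $z^k$ in $R_k$ is $\tau_k$. The partial-skew-orthogonality of [8], rederived in Appendix A, takes the form
$$2\langle R_k,xh\rangle=(-1)^k\tau_{k+1}\beta(h),\qquad \beta(R_k)=\tfrac{1+(-1)^k}2\,\tau_{k+1},\tag{2.3}$$
for real $h$ with $\deg h\le k$. We also use
$$\det(I_{i,j+1})_{i,j=0}^{k-1}=2^{-k}\tau_k^2.\tag{2.4}$$
This is part of [6, Theorem 2.9], whose proof uses only symmetry and (2.1).

For a polynomial $p$, let $\Delta_zp(x)=(p(x)-p(z))/(x-z)$ and
$$\mathbf v[p](z)=\big(p(z),\ \beta(\Delta_zp),\ \langle\Delta_zp,1\rangle\big)^T.$$
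The last two entries are the polynomial parts of $pW$ and $pZ$. On $\mathbb C^3$ we use the form
$$[a,b]=b^*\mathcal Ja=a_1\bar b_3+a_2\bar b_2+a_3\bar b_1,$$
which has signature $(2,1)$. From $p=p(0)+x\Delta_0p$ and (2.1) we obtain, for real $p$ and $q$,
$$\mathbf v[p](z)=\mathbf v[p](0)+z\,\mathbf v[\Delta_0p](z),\tag{2.5}$$
$$\big[\mathbf v[p](0),\mathbf v[q](0)\big]=\langle p,\Delta_0q\rangle+\langle\Delta_0p,q\rangle.\tag{2.6}$$

**Proposition 2.5.** *For $0\le k<N$,*
$$\tau_kR_k+\tau_{k+1}R_{k-1}=(-2)^kF_{k+1}K_k(\cdot,0),\tag{2.7}$$
$$\tau_k\sigma_{k+1}-\tau_{k+1}\sigma_k=2^{k+1}F_{k+1}.\tag{2.8}$$
*In particular, $\tau_k$ and $\tau_{k+1}$ do not both vanish. For $0\le k\le N$,*
$$\mathbf v[\pi_k](0)=\frac1{(-2)^kF_k}\big(\tau_k^2,\ -\tau_k\sigma_k,\ -\tfrac12\sigma_k^2\big)^T.\tag{2.9}$$

*Proof.* The symmetric solutions of (2.1) are polynomials in the free parameters $\beta_j$ and $I_{j,j}$. After denominators are cleared, each assertion is a polynomial identity in finitely many of them. We may therefore work near the moments of a positive measure with infinite support, where all the $F_j$ and $\tau_j$ involved are positive [6, Section 2].

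The first entry of (2.9) follows from (2.4) and the determinant formula for $\pi_k$. By (2.3), the polynomial $q=2(-1)^{k-1}R_{k-1}/\tau_k$ satisfies $\langle q,xh\rangle=\beta(h)$ for $\deg h<k$. Hence
$$\beta(\Delta_0\pi_k)=\langle q,\pi_k-\pi_k(0)\rangle=-\pi_k(0)\sigma_k/\tau_k,$$
which is the second entry. By (2.6), $\mathbf v[\pi_k](0)$ is a null vector, and this gives the third entry.

By (2.3), the left side of (2.7) is orthogonal to $x,\dots,x^k$. It is therefore a multiple of $K_k(\cdot,0)$, and comparing coefficients of $x^k$ gives the factor. Pairing (2.7) with $1$ gives (2.8). ∎

## 3. Hermite–Padé approximation for arbitrary moment systems

### 3.1. The solution in terms of Pfaffians

**Definition 3.1.** We seek real polynomials $Q,P,\hat P$ with $Q(0)=0$ such that, as formal series,
$$QW-P=O(1),\qquad QZ-\hat P=O(z^{-1}),$$
$$\hat P(z)+P(z)W(-z)+Q(z)Z(-z)=O(z^{-k-1}).\tag{3.1}$$

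- *Problem 1* ($1\le k\le N$) requires $\deg Q\le k$ and $P(0)=1$.
- *Problem 2* ($0\le k<N$) requires $\deg Q\le k+1$, $P(0)=0$ and $\hat P(0)=1$.

Problem 1 is [6, Definition 3.1], with the degrees read as upper bounds. Problem 2 has the normalization of the "Type A" problem in [6]. In both problems $Q$ determines $P$ and $\hat P$.

**Theorem 3.2.** *Both problems are solvable for every moment system and every index.*

1. *If $\tau_k\ne0$, Problem 1 has the unique solution $Q_k=2(-1)^{k-1}zR_{k-1}/\tau_k$.*
2. *If $\tau_k=0$, its solutions are $Q=Q_{k-1}+c\,zR_{k-1}$ with $c\in\mathbb R$, where $Q_0=0$.*
3. *Problem 2 has the unique solution*
$$(Q,P,\hat P)^T=e_3+z\,\mathbf v[K_k(\cdot,0)](z),\qquad Q=\frac{z(\tau_kR_k+\tau_{k+1}R_{k-1})}{(-2)^kF_{k+1}}.\tag{3.2}$$

*Proof.* Write $Q=zq$. The first two conditions mean that
$$(Q,P,\hat P)^T=z\,\mathbf v[q](z)+\big(0,\,P(0),\,\langle q,1\rangle\big)^T.$$
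Treat $z$ as real and expand $r=-1/(z+x)$ in powers of $1/z$. Then $W(-z)=\beta(r)$ and $Z(-z)=\langle1,r\rangle$. Applying (2.1) to $\Delta_zq$ and $r$ gives
$$\langle\Delta_zq,1\rangle+\beta(\Delta_zq)W(-z)+q(z)Z(-z)=\langle q,r\rangle.$$
The left side of (3.1) therefore equals $P(0)\beta(r)-\langle q,xr\rangle$. So (3.1) is equivalent to
$$\langle q,xh\rangle=P(0)\beta(h)\quad\text{for all real }h\text{ with }\deg h<k.\tag{3.3}$$
Part 1 now follows from (2.3) and (2.4). In Problem 2, the conditions say that $\langle q,p\rangle=p(0)$ for real $p$ with $\deg p\le k$. This proves part 3.

Let $\tau_k=0$. Then $\tau_{k-1}\ne0$, so $\deg R_{k-1}=k-1$. By (2.3), $\beta(R_{k-1})=0$, and adding a multiple of $R_{k-1}$ to $q$ does not affect (3.3). By (2.1), the condition (3.3) for $h=R_{k-1}$ holds for every $q$ of degree less than $k$. What remains is Problem 1 with index $k-1$. ∎

The **approximants** studied below are the quotients from Problem 2:
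$$W_k=P/Q,\qquad Z_k=\hat P/Q.$$
When $\tau_k\tau_{k+1}\ne0$, the triple (3.2) is proportional to the difference of Chang's triples with indices $k+1$ and $k$. Taking this difference matters, since $Q_2\propto z(\beta_0z-\beta_1)$ can already vanish in $\mathbb L$ for a signed measure.

### 3.2. Transition matrices

For $k<N$ put $\xi_k(z)=\mathbf v[p_k](z)$ and $\eta_k=\xi_k(0)$. By (2.9), $\eta_k$ is a real null vector, and
$$p_k(0)^2=\frac{\tau_k^4}{4^kF_kF_{k+1}},\qquad |\eta_k|^2=\frac{(\tau_k^2+\frac12\sigma_k^2)^2}{4^kF_kF_{k+1}}.\tag{3.4}$$
Define
$$T_k(z)=\mathbb 1+z\eta_k\eta_k^T\mathcal J,\qquad M_k=T_0T_1\cdots T_k,\qquad M_{-1}=\mathbb 1.$$

**Proposition 3.3.** *For $k\le N$ we have $\mathbf v[\pi_k](z)=M_{k-1}(z)\mathbf v[\pi_k](0)$. For $k<N$ we have $\det M_k=1$ and*
$$M_k(z)a=a+z\sum_{j\le k}[a,\eta_j]\,\xi_j(z),\tag{3.5}$$
$$M_k(z)\mathcal JM_k(w)^*=\mathcal J+(z+\bar w)\sum_{j\le k}\xi_j(z)\xi_j(w)^*.\tag{3.6}$$
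*In particular, the solution (3.2) is $M_k(z)e_3$.*

*Proof.* Assume (3.5) for $k-1$. By (2.6), $[\mathbf v[\pi_k](0),\eta_j]=\langle\Delta_0\pi_k,p_j\rangle$ for $j<k$. Hence
$$M_{k-1}(z)\mathbf v[\pi_k](0)=\mathbf v[\pi_k](0)+z\,\mathbf v[\Delta_0\pi_k](z)=\mathbf v[\pi_k](z).$$
Thus $M_{k-1}\eta_k=\xi_k$, which gives (3.5) for $k$. Since $\eta_k$ is null, $\det T_k=1$ and
$$T_k(z)\mathcal JT_k(w)^*=\mathcal J+(z+\bar w)\eta_k\eta_k^T.$$
Formula (3.6) follows by induction. ∎

## 4. Convergence and determinacy

### 4.1. Error bounds

Let $k<N$ and let $a\ne0$ be a real null vector. We define rational functions by
$$M_k(z)a\ \parallel\ \big(1,W_{k,a}(z),Z_{k,a}(z)\big)^T.$$
The approximants correspond to $a=e_3$.

**Lemma 4.1.** *Let $z\in\mathbb L$. The first entry of $M_k(z)a$ is nonzero. If $(W',Z')$ is either $(W_{k,a},Z_{k,a})$ or the Weyl pair of a representation, then*
$$\begin{aligned}
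\sum_{j\le k}|p_j(z)W'(z)-\beta(\Delta_zp_j)|^2&\le\frac1{2|\operatorname{Re}z|},\\
\sum_{j\le k}|p_j(z)Z'(z)-\langle\Delta_zp_j,1\rangle|^2&\le\frac{I_{0,0}}{|\operatorname{Re}z|^2}.
\end{aligned}\tag{4.1}$$
*Consequently, any two such pairs satisfy*
$$|W'-W''|^2\le\frac2{|\operatorname{Re}z|\,K_k(z,z)},\qquad |Z'-Z''|^2\le\frac{4I_{0,0}}{|\operatorname{Re}z|^2K_k(z,z)}.\tag{4.2}$$

*Proof.* Suppose that $c^*M_k(z)a=0$. Then $\mathcal JM_k^*c$ is $[\cdot,\cdot]$-orthogonal to $a$. In signature $(2,1)$, the form is nonnegative on the orthogonal complement of a nonzero null vector. So (3.6) gives
$$2|\operatorname{Re}z|\sum_{j\le k}|c^*\xi_j(z)|^2\le c^*\mathcal Jc.$$
This excludes $c=e_1$, since $p_0\ne0$. The choice $c^*=(W',-1,0)$ gives the first bound in (4.1). The choice $c^*=(Z',0,-1)$ bounds the second sum by $|Z'|/|\operatorname{Re}z|$. Its term $j=0$ is $|Z'|^2/I_{0,0}$, so $|Z'|\le I_{0,0}/|\operatorname{Re}z|$, and the second bound follows.

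For a representation we use
$$p(z)(z-D)^{-1}\phi-(\Delta_zp)(D)\phi=(z-D)^{-1}p(D)\phi.\tag{4.3}$$
The functional sending $\psi$ to the value at $s=0$ of the first component of $(z-D)^{-1}\psi$ has norm $(2|\operatorname{Re}z|)^{-1/2}$. The functional $\psi\mapsto((z-D)^{-1}\psi,\phi)$ has norm at most $\sqrt{I_{0,0}}/|\operatorname{Re}z|$. The vectors $p_j(D)\phi$ are orthonormal, so (4.1) is Bessel's inequality.

Finally, (4.2) follows from (4.1) by the triangle inequality. ∎

**Lemma 4.2.** *The pair $(W_{k,a},Z_{k,a})$ is the Weyl pair of some $(f',\nu')$. The moments of $(f',\nu')$ agree with $\beta_j$ for $j<k$, and with $I_{i,j}$ for $i+j<k$.*

*Proof.* Write $(W',Z')$ for the pair. It is real and rational, and it vanishes at infinity by (4.1). The identity
$$[T_jb,T_jb]=[b,b]+2\operatorname{Re}z\,|[b,\eta_j]|^2$$
shows that $2\operatorname{Re}Z'+|W'|^2\le0$ in $\mathbb L$, with equality on $i\mathbb R$ away from poles. Hence the poles of $Z'$ on $i\mathbb R$ are simple with positive residues, and $W'$ has no poles there.

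Thus $W'$ comes from a real decaying exponential polynomial $f'$. Let $\nu'$ have as its masses the residues of $Z'$ on $i\mathbb R$, and let $(W',Z'')$ be the Weyl pair of $(f',\nu')$. By Plancherel's theorem, $2\operatorname{Re}Z''=-|W'|^2$ on $i\mathbb R$ away from the atoms. So $Z'-Z''$ is holomorphic on $\overline{\mathbb L}$, vanishes at infinity and has zero real part on $i\mathbb R$. It is therefore zero.

Now let $z\to-\infty$ in the terms $j=k$ of (4.1). This shows that the first $k$ coefficients of $W'$ and $Z'$ are those of the formal series. Relation (2.1) gives the remaining $I_{i,j}$. ∎

**Lemma 4.3.** *Let $N=\infty$ and $k_n\to\infty$, and let $(f_n,\nu_n)$ correspond to $(W_{k_n,a_n},Z_{k_n,a_n})$. Along a subsequence, these Weyl pairs converge locally uniformly in $\mathbb L$ to the Weyl pair of a representation $(f,\nu)$, and $f_n\to f$ weakly in $L^2$.*

*Proof.* By Lemma 4.2, $f_n$ is bounded in every Sobolev space $H^m(0,\infty)$. Pass to a subsequence converging weakly to $f$ in all of them. Then $(-1)^jf^{(j)}(0)=\beta_j$.

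The derivatives of $g_n=f_n-f$ of order less than $k_n$ vanish at $0$. Extended by zero, $g_n$ therefore lies in $H^{k_n}(\mathbb R)$. Let $\rho_n$ be the spectral measure of $g_n$ for the skew-adjoint operator $-d/ds$ on $L^2(\mathbb R)$. It is a symmetric measure on $i\mathbb R$. The cross terms between $f$ and $g_n$ tend to zero, so
$$I_{i,j}=(D^if,D^jf)+\int x^i\bar x^j\,d(\rho_n+\nu_n)+o(1),$$
$$Z_{k_n,a_n}(z)=\big((z-D)^{-1}f,f\big)+\int\frac{d(\rho_n+\nu_n)(x)}{z-x}+o(1).$$
Each even moment of $\rho_n+\nu_n$ is eventually bounded. A further subsequence thus converges weakly, with all moments, to a measure $\nu$. Then $(f,\nu)$ is a representation, and the Weyl pairs converge pointwise. They are locally bounded by (4.1), so the convergence is locally uniform. ∎

The next lemma follows the pattern of Weyl's alternative for first order systems [3, Chapter 9].

**Lemma 4.4.** *Let $N=\infty$. If $\sum|\eta_k|^2=\infty$, then $K_k(z,z)\to\infty$ locally uniformly in $\mathbb L$.*

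*Proof.* By Dini's theorem, pointwise divergence suffices. Suppose that $\sum|p_k(z)|^2<\infty$ at some $z\in\mathbb L$. A representation exists by Lemma 4.3, so (4.1) gives $\sum|\xi_k(z)|^2<\infty$.

Put $H_k(z)=M_k(z)\mathcal JM_k(z)^*$. By (3.6), the matrices $H_k(z)$ are bounded. Their determinant is $-1$, so their inverses are bounded too. Formula (3.6) also gives $M_k(z)\mathcal JM_k(-\bar z)^*=\mathcal J$, whence
$$H_k(-\bar z)=\mathcal JH_k(z)^{-1}\mathcal J,\qquad M_k(z)=\big(\mathbb 1+z\,\xi_k(z)\xi_k(-\bar z)^*\mathcal J\big)M_{k-1}(z).$$
The first identity shows that $\sum|\xi_k(-\bar z)|^2<\infty$. The second then shows that $M_k(z)$ is bounded, and so is its inverse, since $\det M_k=1$. Hence $\eta_k=M_{k-1}(z)^{-1}\xi_k(z)$ is square summable, a contradiction. ∎

### 4.2. The criterion in terms of Pfaffians

**Theorem 4.5.** *Consider a moment system of infinite rank.*

1. *The approximants $(W_k,Z_k)$ have no poles in $\mathbb L$. They converge there locally uniformly to the Weyl pair of a representation.*
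2. *The system is determinate if and only if*
$$\sum_{k=0}^\infty\frac{\tau_k^4+\sigma_k^4}{4^kF_kF_{k+1}}=\infty.\tag{4.4}$$
3. *Suppose that the system has a representation $(f,0)$ with Weyl pair $(W,Z)$, as in Example 2.3. Then $W_k\to W$ in $\mathbb L$ if and only if the system is determinate, and this holds if and only if*
$$\sum_{k=0}^\infty\frac{\tau_k^4}{4^kF_kF_{k+1}}=\infty.\tag{4.5}$$
*In that case also $Z_k\to Z$, and $W_k\to W$ in the Hardy space $H^2(\mathbb L)$.*

*Proof.* Lemma 4.1 excludes poles, and Lemma 4.3 provides a representation. By (3.4), condition (4.4) means that $\sum|\eta_k|^2=\infty$. If it holds, then (4.2) and Lemma 4.4 show that all representations have the same Weyl pair, and that the approximants converge to it.

If (4.4) fails, then $M_k$ converges locally uniformly to an entire matrix $M$ with $\det M=1$. For a fixed real null vector $a\ne0$, every subsequential limit of $(1,W_{k,a},Z_{k,a})^T$ is parallel to $M(z)a$. By Lemma 4.3, the whole sequence converges to the Weyl pair of a representation. Nonparallel vectors $a$ give different limits. This proves parts 1 and 2.

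For part 3, condition (4.5) implies determinacy, which in turn implies $(W_k,Z_k)\to(W,Z)$. Conversely, suppose that the series (4.5) has a finite sum $S$, so that $K_k(0,0)\le S$. Let $(f_k,\nu_k)$ correspond to $(W_k,Z_k)$. By (3.2), $Z_k$ has residue $1/K_k(0,0)$ at the origin. For $k\ge1$ it follows that
$$\|f_k\|^2=I_{0,0}-\nu_k(i\mathbb R)\le\|f\|^2-1/S.$$
So $f$ is not a weak limit point of $f_k$, and the limit of $W_k$ differs from $W$.

In the determinate case, $f_k\to f$ weakly and $\|f_k\|\le\|f\|$. Hence $f_k\to f$ in $L^2$, which is convergence of $W_k$ in $H^2(\mathbb L)$. ∎

### 4.3. Stieltjes and Markov theorems for signed measures

We use the extremal property
$$K_k(z,z)=\max\{|p(z)|^2/\|p\|^2:\ p\ne0,\ \deg p\le k\}.\tag{4.6}$$

**Corollary 4.6.** *Let $\mu$ be a signed measure on $(0,\infty)$ as in Example 2.3, with infinite support. If*
$$\sum_{k\ge1}\Big(\int x^kd|\mu|\Big)^{-1/(2k)}=\infty,$$
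*then $(W_k,Z_k)\to(W,Z)$ locally uniformly in $\mathbb L$. The exponent $1/(2k)$ cannot be replaced by $\theta/k$ with $0<\theta<1/2$.*

*Proof.* The measure $\rho=x^{-1/2}|\mu|$ also satisfies Carleman's condition, so it is determinate in the sense of Stieltjes. A Stieltjes determinate measure with no mass at $0$ is Hamburger determinate [20, Chapter 8]. For nonreal $z$ this gives $\inf\{\|p\|_{L^2(\rho)}:p(z)=1\}=0$; see [1, Chapter 2].

By (2.2), $\|p\|\le C\|p\|_{L^2(\rho)}$. Hence $K_k(z,z)\to\infty$ for nonreal $z$, and (4.2) shows that the system is determinate.

For sharpness, take $\theta<\alpha<1/2$ and Stieltjes' classical example
$$d\mu=e^{-x^\alpha\cos\pi\alpha}\sin(x^\alpha\sin\pi\alpha)\,dx.$$
Here $(\int x^kd|\mu|)^{1/k}=O(k^{1/\alpha})$, so the series with exponent $\theta/k$ diverges. But all $\beta_j$ vanish, so $W_k\equiv0$, whereas $W\not\equiv0$. ∎

Let $g_E$ denote the Green function, with pole at infinity, of the unbounded component of $\mathbb C\setminus E$.

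**Theorem 4.7.**

1. *Let $\mu$ be a real measure on a compact set $E\subset\mathbb H$ of positive capacity, with $W$ not rational. Then the system is determinate and, locally uniformly in $\mathbb L$,*
$$\limsup_{k\to\infty}\big(|W-W_k|+|Z-Z_k|\big)^{1/k}\le e^{-g_E(z)}.$$
2. *Let $E\subset(0,\infty)$ be a compact interval and fix $z\in\mathbb L$. Let $\mathcal M$ be the set of signed measures on $E$ of total variation at most one, with the weak-star topology. For a dense $G_\delta$ set of $\mu\in\mathcal M$, the rank is infinite,*
$$\limsup_{k\to\infty}|W(z)-W_k(z)|^{1/k}=e^{-g_E(z)},$$
*and every open disc in $\mathbb H$ contains poles of infinitely many $W_k$.*

*Proof.* The Fekete polynomials $r_k$ of $E$ satisfy $(|r_k(z)|/\max_E|r_k|)^{1/k}\to e^{g_E(z)}$ locally uniformly [19, Section 5.5]. Together with (2.2), (4.6) and (4.2), this proves part 1.

For part 2 we apply Baire's theorem in the compact metrizable space $\mathcal M$. For $n\ge1$ and an open disc $B\subset\mathbb H$, consider the measures for which some $k\ge n$ satisfies $F_{k+1}>0$ and, respectively,

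- (a) $|W(z)-W_k(z)|>e^{-k(g_E(z)+1/n)}$;
- (b) $K_k(\cdot,0)$ has a zero in $B$.

Both sets are open. A zero as in (b) is a pole of $W_k$. Indeed, $M_ke_3$ never vanishes, and by Lemma 4.2 every pole of $Z_k$ in $\mathbb H$ is a pole of $W_k$. It therefore remains to prove density.

It is enough to approximate a measure $\mu_0$ of total variation less than one, with $m\ge n$ atoms $\zeta_1,\dots,\zeta_m$, none equal to $-z$.

*Density of (a).* Let $\Omega(x)=\prod_l(x+\zeta_l)$ and $V=\{p/\Omega:\deg p\le k+m\}$. The numerator of
$$\frac1{z-x}-\frac p\Omega=\frac{\Omega-(z-x)p}{(z-x)\Omega}$$
has degree at most $k+m+1$ and equals $\Omega(z)\ne0$ at $x=z$. Bernstein's inequality $|r(z)|\le e^{g_E(z)\deg r}\max_E|r|$ then shows that the distance from $1/(z-x)$ to $V$ in $C(E)$ is at least $2ce^{-kg_E(z)}$, with $c>0$ independent of $k$.

Apply the Hahn–Banach theorem and take a real or imaginary part. We obtain $\kappa\in\mathcal M$ which annihilates $V$ and satisfies
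$$\Big|\int\frac{d\kappa(x)}{z-x}\Big|\ge ce^{-kg_E(z)}.$$
Its support has at least $k+m+2$ points, so $F_{k+1}>0$ for both measures $\mu_0\pm\varepsilon\kappa$.

The space $V$ contains $x^i$ and $x^i/(x+\zeta_l)$ for $i\le k$. Hence the two measures have the same $\beta_i$ and $I_{i,j}$ for $i,j\le k$, and so the same $W_k$. For one of them the error is at least $\varepsilon ce^{-kg_E(z)}$. For any fixed small $\varepsilon$, this gives (a) when $k$ is large.

*Density of (b).* Let $k=m+2$, choose a nonreal $w\in B$, and put $h_0(s)=e^{-sw}+e^{-s\bar w}$. The map $x\mapsto e^{-sx}$ is holomorphic from $\mathbb H$ to $H^k(0,\infty)$, so the closed span of its values on $E$ contains $h_0$. Given $\delta>0$, we can thus choose a signed measure $\kappa$ on $E$, with infinite support, whose Laplace transform is within $\delta$ of $h_0$ in $H^k$.

For $\mu_0+\varepsilon\kappa$ with $0<\varepsilon\le1$, the polynomial $p=K_k(\cdot,0)/K_k(0,0)$ minimizes the norm subject to $\deg p\le k$ and $p(0)=1$. Compare it with the competitor $p^*$ whose zeros are $\zeta_1,\dots,\zeta_m,w,\bar w$. This gives
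$$\|p(D)(f_0+\varepsilon h_0)\|\le C\varepsilon\delta(1+|p|),$$
where $f_0$ is the Laplace transform of $\mu_0$, $|p|$ is a coefficient norm, and $C$ is independent of $\varepsilon$ and $\delta$.

The $k$ exponentials involved are linearly independent. Hence $p$ is $O(\delta(1+|p|))$ at the zeros of $p^*$, and $|p-p^*|\le C'\delta(1+|p|)$. For small $\delta$, the polynomial $p$ has a zero in $B$ for every such $\varepsilon$. Now let $\varepsilon\to0$. ∎

## 5. Novikov peakons and antipeakons

### 5.1. Forward problem

A *configuration* of $N\le\infty$ peakons consists of positions $x_1>x_2>\cdots$ and nonzero real amplitudes $m_k$. If $N=\infty$, we require $x_k\to-\infty$. Our numbering starts from the right, opposite to [6].

The jump matrices of the Lax operator are [13, (4.4)]
$$S_k(z)=\begin{pmatrix}1-zm_k^2&-2zm_ke^{-x_k}&-z^2m_k^2e^{-2x_k}\\ m_ke^{x_k}&1&zm_ke^{-x_k}\\ m_k^2e^{2x_k}&2m_ke^{x_k}&1+zm_k^2\end{pmatrix}.$$
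For the first $n$ peakons put $(A,B,C)^T=S_1\cdots S_ne_1$. Their eigenvalues are the zeros of $A$, and their Weyl functions are $-B/A$ and $-C/(2A)$.

Set $y_0=G_0=0$ and
$$y_k=2e^{-2x_k},\quad l_k=y_{k+1}-y_k,\quad g_k=m_ke^{x_k},\quad G_k=g_1+\dots+g_k.$$

**Lemma 5.1.** *With $a_k=(1,-G_k,-\frac12G_k^2)^T$, we have*
$$\big(A,-B,-\tfrac12C\big)^T=(\mathbb 1+zl_0a_0a_0^T\mathcal J)\cdots(\mathbb 1+zl_{n-1}a_{n-1}a_{n-1}^T\mathcal J)\,a_n.$$

*Proof.* Let
$$L(y)=\mathbb 1+zy\,e_1e_3^T,\qquad U(g)=\begin{pmatrix}1&0&0\\-g&1&0\\-g^2/2&g&1\end{pmatrix},\qquad \Lambda=\operatorname{diag}(1,-1,-\tfrac12).$$
Direct multiplication gives
$$\Lambda S_k\Lambda^{-1}=L(y_k)U(g_k)L(-y_k),\qquad U(G_k)L(l)U(-G_k)=\mathbb 1+zl\,a_ka_k^T\mathcal J.$$
Both $L$ and $U$ are one-parameter groups, with $L(y)e_1=e_1$ and $U(G_n)e_1=a_n$. The formula follows. ∎

### 5.2. Inverse problem

**Theorem 5.2.**

1. *For finite $N$, the Weyl functions give a bijection from configurations of $N$ peakons onto the Weyl pairs of representations of rank $N$ with $\tau_1\cdots\tau_N\ne0$.*
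2. *For an infinite configuration, the Weyl functions of the first $n$ peakons converge locally uniformly in $\mathbb L$. The limit gives a bijection onto the Weyl pairs of representations of infinite rank which satisfy (4.5) and have all $\tau_k\ne0$.*

*In both cases the inverse map is*
$$2e^{-2x_k}=\sum_{j=0}^{k-1}\frac{\tau_j^4}{4^jF_jF_{j+1}},\qquad m_ke^{x_k}=\frac{2^kF_k}{\tau_{k-1}\tau_k}.\tag{5.1}$$

*Proof.* We first show that (5.1) is a bijection from the parameters $(\beta_j,I_{j,j})_{j<n}$ with $F_j>0$ and $\tau_j\ne0$ for $j\le n$, onto configurations of $n$ peakons. By induction, fix the parameters with $j<n-1$.

The determinant $F_n$ does not involve $\beta_{n-1}$, and it is affine in $I_{n-1,n-1}$ with slope $F_{n-1}$. So $l_{n-1}$ takes each positive value exactly once. By (2.4) and (2.1), $\tau_n^2$ is quadratic in $\beta_{n-1}$ with leading coefficient $\tau_{n-1}^2$. Thus $\tau_n$ is affine in $\beta_{n-1}$ with nonzero slope, and $g_n$ takes each nonzero value exactly once. This proves the claim.

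By (2.8), $G_k=\sigma_k/\tau_k$. By (2.9), $\eta_k=\pm\sqrt{l_k}\,a_k$ for $k<n$. Lemma 5.1 therefore identifies the Weyl functions of the first $n$ peakons with $(W_{n-1,a_n},Z_{n-1,a_n})$.

For $N=\infty$, the condition $x_k\to-\infty$ is exactly (4.5). The system is then determinate, and Lemma 4.3 gives convergence to its Weyl pair. A Weyl pair determines its moment system, so part 2 follows.

For finite $N$, the parameters with $j<N$ determine $\pi_N$. They extend to exactly one system of rank $N$, obtained by reducing polynomials modulo $\pi_N$. Relation (2.1) is preserved because $\pi_N$ is orthogonal to lower degrees.

By Proposition 3.3, the Weyl functions of the configuration are the last two entries of $\mathbf v[\pi_N]/\pi_N$. Since $\pi_N$ has norm zero, their expansions are exactly the formal series of this system. By Lemma 4.2 they form the Weyl pair of a representation, and by (4.3) with $p=\pi_N$ there is no other. ∎

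**Remark 5.3.** In part 1, $W$ is a real rational function vanishing at infinity, with $n$ poles in $\mathbb H$ counted with multiplicity, and $\nu$ has $N-n$ atoms. Multiple eigenvalues need no limiting procedure.

The measure $\nu$ cannot be omitted. For $f=e^{-s}$ and $\nu=\delta_i+\delta_{-i}$ we find $(F_1,F_2,F_3)=(\frac52,6,8)$ and $(\tau_1,\tau_2,\tau_3)=(1,-4,-8)$. Hence
$$(y_1,y_2,y_3)=\big(\tfrac25,\tfrac5{12},\tfrac34\big),\qquad (g_1,g_2,g_3)=(5,-6,2).$$
This configuration has eigenvalues $1,\pm i$, while $W=1/(z-1)$. So $W$ alone no longer determines the peakons.

### 5.3. Solutions with infinitely many peaks

Let $\mu$ be a real measure with compact support in $\mathbb H$. Let $\tau_k^{(l)}(t)$ and $F_k^{(l)}(t)$ be the Pfaffians and determinants of $x^le^{t/x}d\mu(x)$. We omit the superscript when $l=0$ and put $\tau_{-1}^{(1)}=0$.

**Theorem 5.4.** *Suppose that $W$ is not rational. Define $x_k(t)$ by (5.1), put $x_0=+\infty$, and set*
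$$u(x,t)=\frac{\tau_{k-1}^{(1)}e^x+\tau_{k+1}^{(-1)}e^{-x}}{\tau_k}\qquad\text{for }x_{k+1}<x<x_k,\quad k\ge0.\tag{5.2}$$
*This interval is empty exactly when $\tau_k=0$. Then:*

1. *$x_k(t)\to-\infty$ locally uniformly in $t$, and $u\in C(\mathbb R;W^{1,3}_{\rm loc})$ solves (1.1) in the sense of distributions on $\mathbb R^2$.*
2. *Each pair of neighbours collides only at isolated times, and three positions never coincide.*
3. *Outside the countable set of collision times, $u-u_{xx}=2\sum_{k\ge1}m_k\delta_{x_k}$, with $m_k\ne0$ given by (5.1).*

*Proof. Step 1: rank.* Let $h$ be holomorphic in $\mathbb H$. Suppose that $\int h\psi\,d\mu=0$ for all $\psi$ in one of the families $\{x^n\}_{n\ge0}$, $\{x^{-n}\}_{n\ge0}$ or $\{e^{-sx}\}_{s\ge0}$. Then the same holds for all $\psi$ holomorphic in $\mathbb H$, by Taylor expansion on a large disc in the variable $x$ or $1/x$. Hence the rank is independent of $l$ and $t$. Theorems 4.7 and 4.5 give (4.5) at each time, and Dini's theorem gives local uniformity.

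*Step 2: collisions.* Suppose that $\tau_k\equiv0$ for some $k$ not exceeding the rank. By (2.9), $\pi_k=xh$ with $\beta(h)=0$. For fixed real polynomials,
$$\frac d{dt}\langle p,q\rangle=\beta(p/x)\beta(q/x).$$
Differentiating $\langle\pi_k,x^j\rangle=0$ for $j<k$ therefore gives $\dot\pi_k=0$. So $h$ is independent of $t$, and $\int he^{t/x}d\mu\equiv0$. By Step 1, $\|h\|=0$, which contradicts $F_k>0$.

Since $\tau_k$ is analytic in $t$, its zeros are isolated. Together with (2.8), this proves part 2.

*Step 3: the momentum.* The algebraic identity
$$2^kF_k^{(l)}=\tau_k^{(l)}\tau_k^{(l-1)}-\tau_{k-1}^{(l)}\tau_{k+1}^{(l-1)}$$
is part of [6, Theorem 2.9]. Cramer's rule gives $y_k=K_{k-1}(0,0)=F_{k-1}^{(1)}/F_k$. Write (5.2) as $c_k^+e^x+c_k^-e^{-x}$. When $\tau_{k-1}\tau_k\ne0$, these identities give
$$c_k^+-c_{k-1}^+=m_ke^{-x_k},\qquad c_{k-1}^--c_k^-=m_ke^{x_k}.$$
Thus $u$ is continuous at $x_k$, and $u_x$ jumps there by $-2m_k$. This proves part 3.

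*Step 4: continuous dependence.* On a compact interval $X$, and locally in the data, (5.2) involves only finitely many moments. We claim that $u$ and its piecewise derivative depend continuously on these moments in $L^3(X)$.

Only intervals with $\tau_k$ near zero need attention. There $\tau_{k-1}$ stays away from zero by (2.8), so $u(x_k)$ is bounded by Step 3. The interval has length $O(\tau_k^4)$, and $u_x=O(1/|\tau_k|)$ on it. Its contribution to $\int(|u|^3+|u_x|^3)\,dx$ is therefore $O(|\tau_k|)$. This proves the claim.

Away from isolated times, the piecewise derivative on $X$ is the distributional derivative. By continuity this holds at all times. Hence $u\in C(\mathbb R;W^{1,3}_{\rm loc})$.

*Step 5: the equation.* First take a real measure with $N$ atoms $\zeta_j$ and weights $b_j$. By (2.4), $c_N^-=0$, so (5.2) is the $N$-peakon sum. The system (1.2) is rational in $(y_k,g_k)$, and (5.1) is rational in $(\zeta_j,b_je^{t/\zeta_j})$.

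For positive $\zeta_j$ and $b_j$, these formulae solve (1.2) by [6, Theorems 4.4 and 4.11]. This is an identity of rational functions, so it persists for complex data wherever no $\tau_k$ vanishes, as in [14]. Thus $u$ solves (1.1) away from the isolated times of Step 2. The continuity in Step 4 extends the equation across those times.

Finally, approximate $\mu$ in the weak-star sense by real finitely atomic measures on a fixed compact subset of $\mathbb H$. All moments converge locally uniformly in $t$. By Step 4, the solutions converge in $W^{1,3}_{\rm loc}$, locally uniformly in $t$. Every term of (1.1) then passes to the limit. ∎

**Remark 5.5.** Every infinite sequence of signs occurs for the amplitudes at $t=0$. For a measure with $k$ atoms, the integral formula of [6, Proposition 2.6] reads
$$\tau_k=b_1\cdots b_k\prod_{i<j}\frac{(\zeta_i-\zeta_j)^2}{\zeta_i+\zeta_j}.$$
Take distinct $\zeta_j\in[1,2]$, and let $|b_j|$ decrease so fast that later atoms do not change the signs of earlier Pfaffians. Then $\operatorname{sgn}m_k(0)=\operatorname{sgn}b_k$. Theorem 5.4 makes no assertion about finite energy or uniqueness of weak solutions.

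## Appendix A. On the Pfaffian expansions

We prove (2.3). Put $\{p,h\}=\langle p,xh\rangle-\langle xp,h\rangle$ for real $p,h$. Then $\{x^i,x^j\}=\operatorname{Pf}(i,j)$ and
$$2\langle p,xh\rangle=\{p,h\}+\beta(p)\beta(h).$$
Applying a linear functional to $R_k$ replaces each entry $z^i$ by the value of that functional on $x^i$. Let $j\le k$.

For even $k$ we obtain
$$\{R_k,x^j\}=\operatorname{Pf}(0,\dots,k,j)=0,\qquad \beta(R_k)=-\operatorname{Pf}(0,\dots,k,d)=\tau_{k+1}.$$
For odd $k$, taking account of the entry $\operatorname{Pf}(d,z)=0$, we obtain
$$\{R_k,x^j\}=\operatorname{Pf}(d,0,\dots,k,j)-\beta_j\tau_{k+1}=-\beta_j\tau_{k+1},\qquad \beta(R_k)=-\operatorname{Pf}(d,0,\dots,k,d)=0.$$
Both cases give (2.3).
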